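# Electron transmission through fluctuating molecular layers: a square root law for the mean conduction

Claude

*Autonomous unpublished manuscript*

## Abstract

The conduction of a rigid molecular bridge is proportional to the electron transfer rate through it, so the two decay with the same range parameter. When the bridge fluctuates, the usual procedure is to average the transmission over frozen nuclear configurations. This paper shows that the average obeys a different law. For tight binding junctions with thermally distributed site energies, the mean transmission probability equals the mean transmission *amplitude* up to a factor that is subexponential in the junction length. The result holds for any geometry and dimensionality, on or off resonance, and at any strength of the fluctuations. It follows that the mean conduction is set by the square root of the transfer rate, that all moments of the transmission of order 1/2 and higher share one exponent, and that the range parameter of the mean conduction is at most half the typical one. The factor 1/2 cannot be improved. Implications for tunneling through water and the limits of the static medium picture are discussed.

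## 1. Introduction

Electron transfer across a molecular bridge and conduction through the same bridge are controlled by one Green's function element. Nitzan [1,2] turned this observation into the relation

$$g=\frac{e^2}{\pi\hbar}\,\frac{k}{\mathcal F}\,\frac{8\hbar}{\pi\Gamma_D\Gamma_A},\tag{1}$$

where $k$ is the non-adiabatic transfer rate, $\mathcal F$ is the Franck-Condon weighted density of states, and $\Gamma_D,\Gamma_A$ are the widths that the donor and acceptor acquire from the electrodes. Eq. (1) assumes a rigid, weakly coupled, off-resonant bridge. It implies that $g$ and $k$ decay with the same range parameter $\beta'$.

For soft media such as water, Ref. [1] adopts the static medium approach: the transmission is computed for frozen configurations and then averaged over the equilibrium ensemble. That ensemble contains rare resonant configurations [3], and their effect on the length dependence was left open.

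Several parts of the answer are known.

* Lifshitz and Kirpichenkov [4] and Larkin and Matveev [5] studied barriers containing dilute impurities. An impurity midway between the electrodes supports a resonance whose width carries half the tunneling exponent. The physical mechanism used below is theirs. Intermediate states were also invoked to explain the low barriers seen in electrochemical STM [6].
* In molecular electron transfer, bridge fluctuations have been treated through correlation functions of the coupling [7], and through "flickering resonance", in which all bridge levels line up at once [8].
* For disordered chains, transfer matrix methods show that the high moments of the transmission share one exponent [9,10]. Dominance by rare open channels has been argued for in higher dimensions [11]. Saturation of the moments has been studied at critical points by symmetry arguments and numerically [12,13].
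* The fractional moment method [14,15] gives rigorous upper bounds on the mean transmission. On trees, resonances have been used rigorously in the opposite direction, with the first moment of the Green's function playing the central role [16].

To my knowledge there is no matching lower bound for a dense medium in two or three dimensions. In such a medium the paths interfere, there are no isolated impurities, and no symmetry singles out a midpoint. This bound is derived here. In terms of rates it replaces Eq. (1) by

$$\langle g\rangle=\frac{e^2}{\pi\hbar}\Big\langle\min\big(1,\sqrt{k/k_1}\,\big)\Big\rangle\,e^{O(\eta)},\qquad \eta=\sqrt{N\ln n}+\ln n ,\tag{2}$$

where $k_1$ is a length-independent reference rate. The main new step is an inequality (Section 3.1) which locates, in every configuration, a site that is well enough coupled to both electrodes.

*Notations.*

| Notation | Variable |
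|---|---|
| $\mathcal T$ | Transmission, summed over channels |
| $\Theta$ | Temperature |
| $n$ | Number of sites |
| $N$ | Number of sites on the shortest path between the electrodes |
| $\sigma$ | Thermal spread of a site energy; the energy unit except in Section 5.2 |
| $\langle\ \rangle$ | Ensemble average |
| $\langle\ \rangle_\Omega$ | Average over the site energies in $\Omega$, all others held fixed |
| $C,c$ | Positive constants that depend only on the bound $\Lambda$ of Eq. (7), and may change from line to line |

## 2. Conduction of a fluctuating static junction

### 2.1. *The model*

The junction consists of $n$ sites with energies $e_x+\xi_x$, joined by real couplings $V_{xz}=V_{zx}$ in an arbitrary pattern. Two disjoint sets of sites, $L$ and $R$, are attached to wide band electrodes, which give them widths $\Gamma_x$. On all other sites $\Gamma_x=0$. The Green's function at energy $E$ is $G=K^{-1}$, where

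$$K_{xx}=E-e_x-\xi_x+\tfrac i2\Gamma_x,\qquad K_{xz}=-V_{xz}.\tag{3}$$

The Landauer conduction is

$$g(E)=\frac{e^2}{\pi\hbar}\mathcal T,\qquad \mathcal T=\sum_{l\in L,\,r\in R}\Gamma_l\Gamma_r|G_{lr}|^2 .\tag{4}$$

Since $K-K^\dagger=i\Gamma$, we have

$$-2\,\mathrm{Im}\,G_{xx}=\sum_z\Gamma_z|G_{zx}|^2 .\tag{5}$$

Taking $x=r$ gives $\sum_l\Gamma_l\Gamma_r|G_{lr}|^2\le-2\Gamma_r\mathrm{Im}\,G_{rr}-\Gamma_r^2|G_{rr}|^2\le1$. Hence $\mathcal T\le n$, and $\mathcal T\le1$ for a single channel.

Each site is coupled linearly to a classical harmonic coordinate with reorganization energy $\lambda$, so that $\sigma^2=2\lambda k_B\Theta$. In units of $\sigma$ the distribution of the shifts is

$$p(\xi)\propto\exp\Big[-\tfrac12\sum_x\xi_x^2-W(\xi)\Big].\tag{6}$$

The function $W$ allows for correlations and anharmonicity. It also covers the force that the electrons exert on the nuclei, because the derivative of the electronic grand potential with respect to a site energy is the occupation of that site.

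We assume that for some number $\Lambda$ every site has at most $\Lambda$ neighbors, and

$$|E-e_x|\le\Lambda,\qquad |\partial W/\partial\xi_x|\le\Lambda,\qquad \Lambda^{-1}\le|V_{xz}|\le\Lambda,\qquad \Lambda^{-1}\le\Gamma_x\le\Lambda .\tag{7}$$

The last two conditions apply to the bonds and contacts that are present. The structure of the junction (the bonds, $V$, $e$, $\Gamma$ and $W$) may itself be random, with any correlations. We require only that Eq. (7) hold and that $L$ and $R$ always be joined by a path of at most $N\le n$ sites.

### 2.2. *The square root law*

**Theorem.** *For $\frac12\le s<1$ and $\delta=1-s$,*

$$\big\langle\mathcal T^{s/2}\big\rangle\le(n/\delta)^{C/\delta}\,\langle\mathcal T\rangle^{s}.\tag{8}$$

*With $\eta$ as in Eq. (2), this has three consequences.*

*(a) For every $q\ge\frac12$,*

$$\big|\ln\langle\mathcal T^q\rangle-\ln\langle\mathcal T\rangle\big|\le Cq\,\eta .\tag{9}$$

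*(b) If $\mathcal T_{\rm typ}$ is either $\exp\langle\ln\mathcal T\rangle$ or the median of $\mathcal T$, then*

$$\langle\mathcal T\rangle\ge n^{-C}\sqrt{\mathcal T_{\rm typ}} .\tag{10}$$

*(c) There is a threshold $\tau\ge e^{-C\eta}$ such that configurations with $\mathcal T\ge\tau$ supply at least half of $\langle\mathcal T\rangle$, and*

$$\langle\mathcal T\rangle/2n\le\mathrm{Prob}(\mathcal T\ge\tau)\le\langle\mathcal T\rangle/\tau .\tag{11}$$

For a wire or a layer whose cross-section is subexponential in its length, $\ln n=o(N)$ and therefore $\eta=o(N)$. The case $q=\frac12$ of Eq. (9) then says that $\langle\mathcal T\rangle$ and $\langle\sqrt{\mathcal T}\rangle$ have exactly the same exponent.

## 3. Derivation

Because $x^s$ is concave, it is enough to prove Eq. (8) for a fixed structure. We also fix a pair of contact sites $l\in L$ and $r\in R$. All determinants of principal submatrices of $K$ are nonzero polynomials in $\xi$, so they vanish with probability zero.

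### 3.1. *A site that is coupled to both electrodes*

Let $a_x=G_{xl}$ and $b_x=G_{xr}$ be the waves sent in from the two contacts. Let $\hat a_y$ and $\hat b_y$ be the largest values of $|a_x|$ and $|b_x|$ over $y$ and its neighbors. Define

$$h=\max_y\,\min(\hat a_y,\hat b_y).\tag{12}$$

We claim that in every configuration

$$|G_{lr}|\le C\Big[n+\max_x(1+|\xi_x|)^2\Big]h^2 .\tag{13}$$

Let $S=\{y:\hat a_y>h\}$. By Eq. (12), $\hat b_y\le h$ on $S$.

Suppose first that $l\in S$ and $r\notin S$. Sum $b_y(Ka)_y-a_y(Kb)_y$ over $y\in S$. Since $K$ is symmetric, the terms internal to $S$ cancel, leaving

$$G_{lr}=\sum_{y\in S,\;z\notin S}V_{yz}\,(a_yb_z-b_ya_z).\tag{14}$$

On each bond in this sum, $|b_y|,|b_z|\le\hat b_y\le h$ and $|a_y|,|a_z|\le\hat a_z\le h$. Hence $|G_{lr}|\le2\Lambda^2nh^2$.

In the remaining case either $\hat a_l\le h$ or $\hat b_r\le h$. The equation $(Ka)_l=1$, or $(Kb)_r=1$, then gives $1\le C\max_x(1+|\xi_x|)\,h$. Since $|G_{lr}|\le\Lambda$ by Eq. (5), Eq. (13) holds here as well.

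Thus near some site both waves are at least of order $|G_{lr}|^{1/2}$, apart from the factor in brackets. It remains to turn this site into a resonance. The difficulty is that its position depends on the configuration.

### 3.2. *Averaging over a few site energies*

Let $\Omega$ be a set of at most $\nu=1+\Lambda+\Lambda^2$ sites, and freeze all energies outside it. Put $\omega=\prod_{x\in\Omega}(1+|\xi_x|)$. By Eqs. (6) and (7), the conditional density $p_\Omega$ lies between constant multiples of $\prod_{x\in\Omega}\exp(-\xi_x^2/2\mp\Lambda|\xi_x|)$. Therefore

$$p_\Omega\le C\omega^{-4},\qquad p_\Omega\ge c\ \text{ on any fixed bounded set}.\tag{15}$$

In the second bound $c$ also depends on the size of the set.

Determinants and cofactors of $K$ are polynomials of degree at most one in each $\xi_x$, $x\in\Omega$. Let $\|P\|$ denote the sum of the moduli of the coefficients of $P$. Then $|P|\le\omega\|P\|$, with $|P|\le\|P\|$ on the unit cube. Differentiation does not increase the norm. Also,

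$$c\|P\|\|P'\|\le\|PP'\|\le\|P\|\|P'\|.$$

The lower bound follows by compactness, since a product of nonzero polynomials is nonzero.

We need a standard type of negative moment estimate [14]. For complex $\alpha_0,\alpha_1$ and $\frac12\le s<1$,

$$\int\frac{d\xi}{(1+|\xi|)^2\,|\alpha_0+\alpha_1\xi|^s}\le\frac{12}{1-s}\,\max(|\alpha_0|,|\alpha_1|)^{-s}.\tag{16}$$

To see this, let $\xi_0=-\alpha_0/\alpha_1$ (the case $\alpha_1=0$ is trivial).

* If $|\xi_0|\le1$, split the integral at $|\xi-\xi_0|=1$. It is at most $|\alpha_1|^{-s}[2+2/(1-s)]$.
* If $|\xi_0|>1$, split it at $|\xi-\xi_0|=|\xi_0|/2$. The outer part is at most $4|\alpha_0|^{-s}$. In the inner part the weight is below $4/|\xi_0|^2$, which gives at most $8|\alpha_0|^{-s}/(1-s)$.

Now apply Eq. (16) to one variable after another, each time keeping the part of the polynomial that contains its largest coefficient. The result is

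$$\int\omega^{-2}|P|^{-s}\,d\xi_\Omega\le C(1-s)^{-\nu}\|P\|^{-s}.\tag{17}$$

Taking $s=\frac12$ and using Markov's inequality, we find that *any three such polynomials satisfy $|P|\ge c\|P\|$ simultaneously on at least half of the unit cube.* Together with Eqs. (15) and (17), this gives for any two of them

$$c\left(\frac{\|P\|}{\|Q\|}\right)^s\le\left\langle\left|\frac PQ\right|^s\right\rangle_\Omega\le C(1-s)^{-\nu}\left(\frac{\|P\|}{\|Q\|}\right)^s .\tag{18}$$

### 3.3. *Comparing neighboring sites*

A superscript $I$ will mean that the sites in $I\subset\Omega$ are deleted. Write $Q^I=\det K^I$ and $G^I_{xz}=P^I_{xz}/Q^I$, with $P^I_{xz}=0$ if $x$ or $z$ is deleted. Deleting a site $y\in\Omega$ amounts to applying $-\partial/\partial\xi_y$ to $Q$ or $P_{xz}$, so it does not increase the norm. We will also use the identity

$$G_{xz}=G^{y}_{xz}+G_{xy}G_{yz}/G_{yy}.\tag{19}$$

First, for $x,z\in\Omega\setminus I$,

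$$\|P^I_{xz}\|\le C\|Q^I\| .\tag{20}$$

Indeed, replace $\xi_x$ by $\xi_x-i$ throughout $\Omega$. Then $\mathrm{Im}\,K^I$ is at least the projector on $\Omega\setminus I$, so the corresponding block of $G^I$ has norm at most one. Hence $|P^I_{xz}(\xi-i)|\le|Q^I(\xi-i)|\le C\|Q^I\|$ on the unit cube. The maximum of the left side over the cube is a norm on a finite dimensional space of polynomials, and so is equivalent to $\|P^I_{xz}\|$.

Now fix a site $y$ and let $\Omega=\Omega_y$ consist of all sites within two bonds of it. If $x\notin I$ is $y$ or a neighbor of $y$, then

$$Q^I=K_{xx}Q^{I\cup x}-\sum_{z,z'}V_{xz}\,P^{I\cup x}_{zz'}\,V_{z'x},$$

where all $z,z'$ lie in $\Omega_y$. Eq. (20) gives $\|Q^I\|\le C\|Q^{I\cup x}\|$. By iteration,

$$c\|Q\|\le\|Q^I\|\le\|Q\|\tag{21}$$

whenever $I$ contains only $y$ and neighbors of $y$.

Let $z$ be a neighbor of $y$, and let $I$ be the set of its other neighbors. After deleting $I$, the site $y$ is attached only to $z$, so $P^I_{yz}=V_{yz}Q^{I\cup\{y,z\}}$. It follows that

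$$\|P_{yz}\|\ge\|P^I_{yz}\|\ge c\|Q\| .\tag{22}$$

Next, Eq. (19) with $z$ as the deleted site reads $P_{lz}P_{zy}=Q^zP_{ly}-QP^z_{ly}$. The norm of the right side is at most $2\|Q\|\|P_{ly}\|$. With Eq. (22) we obtain

$$\|P_{lz}\|\le C\|P_{ly}\|,\qquad\text{and likewise}\qquad\|P_{zr}\|\le C\|P_{yr}\| .\tag{23}$$

In other words, interference can place a node at $y$ in a particular configuration, but not for all values of the nearby site energies.

Define

$$m_y=\frac{\min(\|P_{ly}\|,\|P_{yr}\|)^2}{\|Q\|^2},\qquad M_y=\frac{\omega^2\|Q\|}{|Q|}\ge\omega .\tag{24}$$

The quantity $m_y$ does not depend on the energies in $\Omega_y$, while $M_y$ measures how close these energies are to a resonance. Eqs. (23), (15) and (17) give

$$\min(\hat a_y,\hat b_y)^2\le CM_y^2\,m_y,\qquad \langle M_y^s\rangle_{\Omega_y}\le C(1-s)^{-\nu}.\tag{25}$$

We also obtain a crude lower bound that will be needed later. Eqs. (18) and (21) give $\langle|G_{ll}|^{1/2}\rangle\ge c$. Eqs. (18) and (23) give $\langle|G_{ly}|^{1/2}\rangle\ge c\langle|G_{lz}|^{1/2}\rangle$ for neighbors $y,z$. Following the shortest path between the electrodes and using Jensen's inequality, we find

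$$\langle\mathcal T\rangle\ge e^{-CN}.\tag{26}$$

### 3.4. *Bringing a site into resonance*

Write $Q=Q^y(\zeta-\xi_y)$, so that $G_{yy}=(\zeta-\xi_y)^{-1}$. Define two vectors, indexed by *all* left and right contact sites:

$$u_{l'}=\sqrt{\Gamma_{l'}}\,P_{l'y}/Q^y,\qquad v_{r'}=\sqrt{\Gamma_{r'}}\,P_{yr'}/Q^y .$$

The quantities $\zeta$, $u$ and $v$ do not depend on $\xi_y$. Let $t_{l'r'}=\sqrt{\Gamma_{l'}\Gamma_{r'}}\,G_{l'r'}$, so that $\mathcal T$ is the squared Hilbert-Schmidt norm of $t$. Eqs. (19) and (5) give

$$t(\xi_y)=t^y+\frac{u\,v^{\mathsf T}}{\zeta-\xi_y},\qquad \gamma\equiv\mathrm{Im}\,\zeta=\tfrac12\big(|u|^2+|v|^2\big).\tag{27}$$

Assume $\gamma>0$; otherwise Eq. (28) below is trivial. The background $t^y$ drops out of differences. For $0\le\xi_y-\mathrm{Re}\,\zeta\le\gamma$, the points $\xi_y$ and $\xi_y+2\gamma$ are within $\sqrt2\,\gamma$ and $\sqrt{10}\,\gamma$ of $\zeta$, respectively. Therefore

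$$\mathcal T(\xi_y)+\mathcal T(\xi_y+2\gamma)\ge\tfrac12\big\|t(\xi_y)-t(\xi_y+2\gamma)\big\|_{HS}^2\ge\frac{|u|^2|v|^2}{10\gamma^2}.$$

Integration over this interval yields

$$\int_{-4|\zeta|}^{4|\zeta|}\mathcal T\,d\xi_y\ge\frac{|u|^2|v|^2}{5(|u|^2+|v|^2)}\ge\frac1{10}\min\big(|u|^2,|v|^2\big).\tag{28}$$

Now let the other energies in $\Omega_y$ range over the unit cube. On at least half of it, $Q^y$, $P_{ly}$ and $P_{yr}$ all exceed $c$ times their norms in modulus. On this set, Eq. (21) gives

$$|\zeta|\le\|Q\|/|Q^y|\le C,\qquad\min(|u|^2,|v|^2)\ge c\,m_y .$$

The resonance therefore lies in a fixed bounded region, where the density is bounded below by Eq. (15). We conclude that

$$\langle\mathcal T\rangle_{\Omega_y}\ge c\,m_y,\qquad\text{and hence}\qquad\langle m_y\rangle\le C\langle\mathcal T\rangle .\tag{29}$$

### 3.5. *Completing the proof*

Configurations in which some $M_y$ is large carry only a limited share of a fractional moment. To show this, let $X=\|P_{lr}\|/\|Q\|$, with norms taken in $\Omega_y$, so that $|G_{lr}|\le XM_y$. Use Eq. (25) at order $s+\delta/2$, and then the lower bound in Eq. (18). For any $M\ge1$,

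$$\big\langle|G_{lr}|^s\,\mathbf 1_{M_y>M}\big\rangle_{\Omega_y}\le X^sM^{-\delta/2}\big\langle M_y^{s+\delta/2}\big\rangle_{\Omega_y}\le C_1\delta^{-\nu}M^{-\delta/2}\big\langle|G_{lr}|^s\big\rangle_{\Omega_y}.\tag{30}$$

Take $C_1\ge1$ and choose $M=(2C_1n\delta^{-\nu})^{2/\delta}$. Average Eq. (30) and sum over $y$. The configurations with $\max_yM_y>M$ then contribute at most half of $\langle|G_{lr}|^s\rangle$, which is finite.

In all other configurations $1+|\xi_x|\le M$ for every $x$. Eqs. (13) and (25) then give $|G_{lr}|\le CnM^4\sum_ym_y$. The sum over $y$ removes the need to know where the site of Section 3.1 lies. By concavity and Eq. (29),

$$\langle|G_{lr}|^s\rangle\le2\Big(CnM^4\sum_y\langle m_y\rangle\Big)^s\le2\big(Cn^2M^4\langle\mathcal T\rangle\big)^s .\tag{31}$$

Finally, $\mathcal T^{s/2}\le\Lambda\sum_{l,r}|G_{lr}|^s$, and this sum has fewer than $n^2$ terms. Inserting the value of $M$ proves Eq. (8).

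For consequence (b), put $s=\frac12$ in Eq. (8) and use $\langle\mathcal T^{1/4}\rangle\ge\frac12\mathcal T_{\rm typ}^{1/4}$.

For the other two, choose

$$\delta=\min\Big(\tfrac12,\sqrt{(\ln n)/N}\Big).\tag{32}$$

Then $(n/\delta)^{C/\delta}\le e^{C\eta}$, and Eq. (26) gives $\langle\mathcal T\rangle^{-\delta}\le e^{C\eta}$. Since $\mathcal T\le n$,

$$\big\langle\sqrt{\mathcal T}\big\rangle\le n^{\delta/2}\big\langle\mathcal T^{s/2}\big\rangle\le e^{C\eta}\langle\mathcal T\rangle .\tag{33}$$

Set $\sqrt\tau=\langle\mathcal T\rangle/(2\langle\sqrt{\mathcal T}\rangle)$, so that $\tau\ge e^{-C\eta}$. Configurations with $\mathcal T<\tau$ contribute at most $\sqrt\tau\,\langle\sqrt{\mathcal T}\rangle=\langle\mathcal T\rangle/2$ to the mean. Together with $\mathcal T\le n$ and Markov's inequality, this proves (c). Consequence (a) follows from Eq. (33) and

$$\tau^q\,\frac{\langle\mathcal T\rangle}{2n}\le\langle\mathcal T^q\rangle\le n^{q-1/2}\big\langle\sqrt{\mathcal T}\big\rangle .$$

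This completes the proof.

## 4. Relation to electron transfer rates

Let each electrode be attached to a single site, $l$ or $r$, of an otherwise arbitrary bridge. This includes the junction behind Eq. (1): eliminating donor and acceptor orbitals that lie at the Fermi energy gives $\Gamma_l=4V_{Dl}^2/\Gamma_D$ and $\Gamma_r=4V_{rA}^2/\Gamma_A$.

Let $G^0$ be the Green's function of the isolated bridge. The golden rule rate for a frozen configuration is [1]

$$k=k_1|G^0_{lr}|^2,\qquad k_1=\frac{2\pi}{\hbar}\frac{|V_{Dl}V_{rA}|^2}{\sigma^2}\,\mathcal F .\tag{34}$$

We hold $k_1$ fixed and use the same ensemble for both processes. Eq. (1) results from replacing $G$ by $G^0$ in Eq. (4). This replacement fails at the resonances that dominate the mean, so we compare fractional moments instead.

Take $\Omega=\{l,r\}$. The cofactor $P_{lr}$ contains neither $\xi_l,\xi_r$ nor the widths, and is the same for $G$ and $G^0$. The two determinants differ by the bounded shift $\xi\to\xi-i\Gamma/2$, so their norms are comparable. Let $X=|P_{lr}|/\|Q\|$. By Eq. (18), both $\langle\mathcal T^{s/2}\rangle_\Omega$ and $\langle|G^0_{lr}|^s\rangle_\Omega$ lie between $cX^s$ and $C\delta^{-\nu}X^s$.

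Put $Y=\min(1,\sqrt{k/k_1})$. Since $Y\le|G^0_{lr}|^s$, Eq. (8) gives

$$\langle Y\rangle\le\langle|G^0_{lr}|^s\rangle\le C\delta^{-\nu}\big\langle\mathcal T^{s/2}\big\rangle\le(n/\delta)^{C/\delta}\langle\mathcal T\rangle^s .\tag{35}$$

In the other direction, $|G^0_{lr}|\ge cX$ on the unit cube, so $\langle Y\rangle_\Omega\ge c\min(1,X)$. Using $\mathcal T\le1$, we have

$$\langle\mathcal T\rangle_\Omega\le\min(1,C\delta^{-\nu}X^s)\le C\delta^{-\nu}\langle Y\rangle_\Omega^{\,s}.$$

By concavity,

$$\langle\mathcal T\rangle\le C\delta^{-\nu}\langle Y\rangle^s .\tag{36}$$

With $\delta$ from Eq. (32) and the bound (26), Eqs. (35) and (36) give $|\ln\langle Y\rangle-\ln\langle\mathcal T\rangle|\le C\eta$. This is Eq. (2).

Taking $s=\frac12$ in Eq. (35) gives a bound with only a power law loss, in terms of the median rate:

$$\langle g\rangle\ge\frac{e^2}{\pi\hbar}\,n^{-C}\sqrt{k_{\rm med}/k_1}.\tag{37}$$

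The median is the natural measure of the rate in a frozen ensemble, where it sets the time at which about half of the donors have reacted. The mean is the natural measure of conduction for many junctions in parallel. Eq. (37) shows that whenever the median rate decays exponentially with length, these two observables cannot share a range parameter.

## 5. Bridge length dependence

### 5.1. *Molecular layers*

Consider a family of junctions with $\ln n=o(N)$. Define range parameters per site by $\langle\mathcal T\rangle\sim e^{-\bar\beta'N}$ and $\mathcal T_{\rm typ}\sim e^{-\beta'_{\rm typ}N}$. If the limits do not exist, the statements below hold separately for the upper and the lower limits. Eq. (10) gives, in any dimension,

$$\bar\beta'\le\tfrac12\beta'_{\rm typ}.\tag{38}$$

In STM work a range parameter is converted into an apparent barrier height proportional to $\beta'^2$. The barrier inferred from the mean conduction of a thick static layer is therefore *at most one quarter* of that inferred from a typical configuration. Ref. [1] quotes apparent barriers in water near 1 eV, against work functions of 4–5 eV. The ratio is suggestive, but Eq. (38) is asymptotic and does not establish the mechanism in films a few monolayers thick.

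Eq. (11) also bears on simulations. The configurations that supply at least half of the mean occur with probability $e^{-\bar\beta'N+o(N)}$. A sample of snapshots that is exponentially smaller than $e^{\bar\beta'N}$ will almost certainly contain none of them.

### 5.2. *The superexchange chain*

The factor $\frac12$ in Eq. (38) cannot be lowered. We restore energy units and take the standard chain of $N$ sites, with coupling $V_B$, site energies $E_B+\sigma\xi_x$, $W=0$, and contacts at the two ends. Let $U=E_B-E-2|V_B|>0$, and define $\kappa>0$ by $2|V_B|\cosh\kappa=E_B-E$.

A subscript 0 will denote the rigid chain, $\sigma=0$. Its transmission satisfies $\ln\mathcal T_0=-2\kappa N+O(1)$. For weak coupling $2\kappa\approx2\ln[(E_B-E)/|V_B|]$, the superexchange value [1].

For a chain $\mathcal T=\mathcal T_0|Q_0/Q|^2$. The Hermitian part of $K_0$ is at most $-U$, so $\|G_0\|\le1/U$. Jacobi's identity then gives $|Q_0^I/Q_0|=|\det(G_0)_{II}|\le U^{-|I|}$. Since the $\xi_x$ are independent and centered,

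$$\langle|Q/Q_0|^2\rangle=\sum_I\sigma^{2|I|}\,|Q_0^I/Q_0|^2\le(1+\sigma^2/U^2)^N .$$

By Jensen's inequality, or Markov's inequality for the median,

$$\beta'_{\rm typ}\le2\kappa+\ln(1+\sigma^2/U^2).\tag{39}$$

For a lower bound on $\bar\beta'$ we use Aizenman's weak disorder argument [15]. Expansion in powers of $V_B$ gives $|(G_0)_{xz}|\le\phi_{x-z}$, where $\phi_j=e^{-\kappa|j|}/(2|V_B|\sinh\kappa)$.

As a function of $\xi_z$, $G_{zN}$ is proportional to $(\zeta-\xi_z)^{-1}$. Eq. (16), together with $\langle|\zeta-\xi_z|^{-s}\rangle\ge c(1+|\zeta|)^{-s}$, gives

$$\langle|\xi_zG_{zN}|^s\rangle\le D_sf_z,\qquad f_z\equiv\langle|G_{zN}|^s\rangle,$$

where $D_s$ depends only on $s$. The $f_z$ are finite by Eqs. (18) and (20). The Dyson equation $G=G_0+G_0\,\sigma\xi\,G$ now implies

$$f_x\le\phi_{N-x}^s+D_s\sigma^s\sum_z\phi_{x-z}^s\,f_z .\tag{40}$$

Fix $0<\mu<s\kappa$, and take $\sigma$ so small that $D_s\sigma^s\sum_j\phi_j^se^{\mu|j|}\le\frac12$. Multiplying Eq. (40) by $e^{\mu(N-x)}$ and maximizing over $x$ gives $f_x\le2\phi_0^se^{-\mu(N-x)}$. Because $\langle\mathcal T\rangle\le\langle\mathcal T^{s/2}\rangle$, we have $\bar\beta'\ge\mu$.

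Since $\mu$ can be taken arbitrarily close to $\kappa$, Eqs. (38) and (39) yield

$$\bar\beta'\to\kappa,\qquad\beta'_{\rm typ}\to2\kappa\qquad(\sigma\to0).\tag{41}$$

Arbitrarily weak fluctuations thus halve the range parameter of a sufficiently long static bridge. Simultaneous alignment of all levels [8] is not responsible. The probability that every level lies within $2|V_B|$ of $E$ is below $e^{-NU^2/2\sigma^2}$, which is negligible compared with $\langle\mathcal T\rangle$ when $\sigma$ is small.

**Table 1.** Range parameters per site in the static medium approach

| System | Typical conduction | Mean conduction |
|---|---|---|
| Rigid chain [1] | $2\kappa$ | $2\kappa$ |
| Fluctuating chain, $N\to\infty$, then $\sigma\to0$ | $2\kappa$ | $\kappa$ |
| Any layer satisfying Eq. (7), with $\ln n=o(N)$ | $\beta'_{\rm typ}$ | Equal to that of $\langle\sqrt{\mathcal T}\rangle$; at most $\beta'_{\rm typ}/2$ |

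### 5.3. *Some open issues*

The constant $C$ is not optimized, and it grows as the temperature is lowered, because resonant fluctuations become rare. The theorem therefore fixes exponents and does not give the length at which they set in. I also do not know whether the factor $e^{O(\eta)}$ in Eqs. (2) and (9) can be replaced by a power of $n$ in a general geometry.

The derivation uses real couplings, couplings bounded away from zero, and a local fluctuation of unbounded range at each site. It does not cover magnetic fields, explicit electron-electron interactions, or an additional unbounded Gaussian field with long range correlations.

Finally, the results concern frozen nuclei. The resonances that dominate the mean are narrow, and in a long enough bridge their lifetimes exceed the nuclear periods. Relaxation and hopping, as reviewed in Ref. [1], must then be included. The present results give the exponent of the static average against which such effects should be measured.

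## 6. Conclusions and outlook

In the static medium approach, thermal averaging changes the relation between conduction and electron transfer. The mean conduction follows the mean modulus of the bridge coupling instead of its square, and the proportionality of Eq. (1) gives way to Eq. (2). This holds in dense three dimensional media as well as in chains, with no assumption of weak coupling or dilute traps. The reason is that every configuration contains a site reached from both electrodes with roughly the square root of the through amplitude, and a local fluctuation can bring that site into resonance. The next step is to determine how much of this enhancement survives when the nuclei move during the lifetime of the resonance.
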